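\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\st}{\leq_{\rm st}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\Large\bf Exact size of the Welch--James test for several multivariate normal samples with unequal covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact size of the Welch--James test in the multivariate analysis of variance of $k$ normal samples in dimension $p$ with arbitrary unknown covariances. The statistic is a quadratic form in the inverse of a sum of $k$ independent Wishart matrices. For a hypothesis made of $q$ contrasts its least favourable null distribution is that of a sum of $q$ independent Hotelling variables. In the one-way layout these belong to the $k-1$ smallest samples. We prove this for all critical values above an explicit threshold, provided that each sample has at least $p+7$ observations. For $pq\geq2$ this covers all levels up to $1/8$, uniformly in $k$ and $p$, once the sample sizes exceed $p$ by an absolute constant. For sample sizes above a bound depending only on $k$ and $p$ we prove the result at every level, and in the increasing convex order we prove it for all sample sizes. The main step is an inequality, reminiscent of bosonisation, which replaces each Wishart matrix by a random multiple of its covariance.
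\end{abstract}

\section{Introduction}\label{sec:intro}

Comparing the means of several populations is one of the oldest uses of random matrices. When the populations are normal and share one covariance matrix, the sample covariances add up to a single Wishart matrix, and the usual statistics have null distributions free of unknown parameters~\cite{Muirhead}. When the covariances differ this is no longer so. This is the Behrens--Fisher problem. For $k$ samples in dimension $p$ and a hypothesis consisting of $q$ contrasts, the standard statistic $Q$ is the Wald statistic of Welch~\cite{Welch} and James~\cite{James}. Its null distribution depends on all $k$ covariance matrices. The size of the test that rejects for $Q>t$ is the supremum of $\PP(Q>t)$ over these matrices. It has to be known in order to find the smallest critical value that guarantees a given level.

Most work on this problem gives approximations. James~\cite{James} and Johansen~\cite{Johansen} expanded in the inverse sample sizes. Later proposals include the parametric bootstrap~\cite{KL} and directional tests~\cite{HDS}, see also the numerical study~\cite{BD}. Exact results begin with Hsu~\cite{Hsu}, cf.~\cite{MB}, who showed that for two univariate samples the worst case is Student's distribution for the smaller sample. Eaton and Olshen~\cite{EO} extended this to two bivariate samples with proportional covariances. Qiu and Zhang~\cite{QZ} removed the restriction on the dimension, but kept the two samples and the proportionality. A different procedure, the fiducial solution with its data-dependent threshold, was recently analysed in~\cite{Taraldsen}.

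These exact results concern a single contrast, $q=1$. We are not aware of any determination of the size when both $p$ and $q$ exceed one, not even for three bivariate samples. One can always bound $Q$ by the sum of the $k$ one-sample Hotelling statistics. For $q<k$, however, this bound has the wrong number of degrees of freedom, $kp$ instead of $qp$, and remains conservative for infinitely large samples.

Our aim is to find the size in this general situation, with no assumption on the covariances. The matrix inverted in $Q$ is a sum of independent Wishart matrices with unequal covariances. For complex entries such sums were studied by Kumar~\cite{Kumar} and by Akemann, Checinski and Kieburg~\cite{ACK}. The latter authors used bosonisation to trade each Wishart matrix for one scalar variable. For a sum $H$ of two matrices with covariances $\Sigma_A,\Sigma_B$ their result for the inverse characteristic polynomial can be written as
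\be\label{ACK}
\big\langle\det[y\eins-H]^{-1}\big\rangle=\big\langle\det[y\eins-s_1\Sigma_A-s_2\Sigma_B]^{-1}\big\rangle ,
\ee
with independent Gamma variables $s_1,s_2$. They obtained the average of $\det[x\eins-H]$ from the coefficients of the polynomial $\det[x\eins-z_1\Sigma_A-z_2\Sigma_B]$ in $z_1$ and $z_2$.

Our first step resembles this reduction. The identities themselves do not apply, because the Laplace transform of $Q$ involves square roots of determinants. But eq.~\eqref{ACK} holds because an inverse determinant is an integral over one vector, and one vector sees each Wishart matrix only through a scalar. The statistic $Q$ is a minimum over one vector, and we show that for it the same replacement holds as a stochastic inequality. A second inequality then removes the covariances. They survive only in mixing weights, which are again the coefficients of a determinant. Both inequalities are equalities in the least favourable configuration.

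Section~\ref{sec:problem} defines the problem and states the results. The two inequalities are derived in section~\ref{sec:scalar}. They lead to the exact size in the upper tail in section~\ref{sec:tail}, and section~\ref{sec:all} extends this to all levels for large samples. Section~\ref{sec:outlook} says what remains open. Four appendices contain the technical estimates.

\section{Formulation of the Problem}\label{sec:problem}

Consider $k$ independent samples from normal distributions on $\RR^p$, with means $\mu_j$ and positive definite covariances $\Sigma_j$. The $j$th sample has size $n_j=\nu_j+1$, mean $\bar x_j$ and unbiased sample covariance $S_j$. We order the samples such that $p\leq\nu_1\leq\ldots\leq\nu_k$. Let $c_1,\ldots,c_k$ be non-zero vectors spanning $\RR^q$, the columns of the contrast matrix. The null hypothesis is $\sum_jc_j\otimes\mu_j=0$, and it is assumed to hold throughout. The Welch--James statistic reads
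\be\label{Qdef}
Q\equiv Z^TH^{-1}Z,\qquad Z\equiv\sum_{j=1}^kc_j\otimes\bar x_j,\qquad H\equiv\sum_{j=1}^kc_jc_j^T\otimes\frac{S_j}{n_j}\,.
\ee
The matrix $H$ has size $N\equiv pq$. The main example is the one-way layout $\mu_1=\ldots=\mu_k$, where $q=k-1$ and $Q=\min_\mu\sum_jn_j(\bar x_j-\mu)^TS_j^{-1}(\bar x_j-\mu)$.

In terms of the $N\times p$ matrices $B_j=c_j\otimes(\Sigma_j/n_j)^{1/2}$ we have
\be\label{model}
H=\sum_{j=1}^kB_jW_jB_j^T,\qquad Z=\sum_{j=1}^kB_jg_j,\qquad\Omega\equiv\sum_{j=1}^kB_jB_j^T>0 .
\ee
Here $g_j$ is a standard normal vector in $\RR^p$, and $\nu_jW_j$ is a real $p\times p$ Wishart matrix with $\nu_j$ degrees of freedom and identity covariance. All of them are independent.

Averages are denoted by $\langle\ldots\rangle$, and $X\st Y$ means $\PP(X>t)\leq\PP(Y>t)$ for all $t$. For $0\leq r\leq p\leq\nu$ we need two families of ratios of independent chi-square variables,
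\be\label{XT}
T^2_{r,\nu}\equiv\frac{\nu\chi^2_r}{\chi^2_{\nu-r+1}}\,,\qquad X_{r,\nu}\equiv\frac{\nu\chi^2_r}{\chi^2_{\nu-p+1}}\,.
\ee
They vanish for $r=0$ and coincide for $r=p$. The first is Hotelling's statistic in dimension $r$. In sums of such variables the terms are always independent.

Let $j_l$ be the first index $j$ for which $c_1,\ldots,c_j$ span a space of dimension $l$, and put $J=\{j_1,\ldots,j_q\}$. Thus $j_1=1$, and in the one-way layout $J=\{1,\ldots,k-1\}$. We define
\be\label{Qstar}
Q_*\equiv\sum_{j\in J}T^2_{p,\nu_j}\,.
\ee
For $\nu_1\geq p+6$ we also define a threshold, which is the mean of $Q_*$ plus a shift independent of $k$,
\be\label{t0}
t_0\equiv\sum_{j\in J}\frac{p\,\nu_j}{\nu_j-p-1}+\Delta\,,\qquad
\Delta\equiv\frac{4\nu_1(\nu_1+p-3)}{(\nu_1-p-1)(\nu_1-p-5)}-2\,.
\ee
Our answer to the problem is the formula
\be\label{main}
\sup_{\Sigma_1,\ldots,\Sigma_k>0}\PP(Q>t)=\PP(Q_*>t)\,.
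\ee
The precise statements are the following.
\begin{itemize}
\item[(A)] \emph{If $\nu_1\geq p+6$, then eq.~\eqref{main} holds for all $t\geq t_0$.}
\item[(B)] \emph{There is an absolute constant $m_0\geq6$ such that $\PP(Q_*>t_0)>1/8$ whenever $pq\geq2$ and $\nu_1\geq p+m_0$. In this case, for every $0<\alpha\leq1/8$, the upper $\alpha$-quantile of $Q_*$ is the smallest critical value that gives a test of level $\alpha$.}
\item[(C)] \emph{For all $k$ and $p$ there is a number $\nu_0(k,p)$ such that eq.~\eqref{main} holds for all $t>0$ if $\nu_1\geq\nu_0(k,p)$.}
\item[(D)] \emph{For all $\nu_1\geq p$ and every non-decreasing convex function $\phi:[0,\infty)\to[0,\infty)$, the supremum of $\langle\phi(Q)\rangle$ over the covariances equals $\langle\phi(Q_*)\rangle$.}
\end{itemize}
None of them restricts the ratios of the sample sizes.

One direction is immediate. Take $\Sigma_j=\eins$ for $j\in J$ and $\Sigma_j=\epsilon\eins$ otherwise. The square matrix $(B_j)_{j\in J}$ is invertible, so $Q\to\sum_{j\in J}g_j^TW_j^{-1}g_j$ almost surely as $\epsilon\to0$. The limit has the continuous distribution of $Q_*$. This gives ``$\geq$'' in eq.~\eqref{main}, and by Fatou's lemma also in (D). It remains to prove the upper bounds.

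We use two classical theorems. The first is~\cite[Theorem 3.2.12]{Muirhead}: for a fixed vector $x\in\RR^p$,
\be\label{onevector}
x^TW_j^{-1}x\ \mbox{ is distributed as }\ |x|^2/s_j\,,\qquad s_j\equiv\chi^2_{\nu_j-p+1}/\nu_j\,.
\ee
The second is Pr\'ekopa's theorem~\cite{Prekopa}: integrating a log-concave function over some of its variables gives a log-concave function of the others.

\section{Reduction to Scalar Variables}\label{sec:scalar}

In this section we bound the tail of $Q$ by a finite mixture of distributions that do not contain the covariances. The weights $\pi_\br$, with $\br=(r_1,\ldots,r_k)$, are defined by
\be\label{weights}
\frac{\det\big[\sum_jz_jB_jB_j^T\big]}{\det[\Omega]}=\sum_\br\pi_\br\,z_1^{r_1}\cdots z_k^{r_k}\,.
\ee
The bound, valid for all $\nu_j\geq p$ and all $t>0$, is
\be\label{mixture}
\PP(Q>t)\leq\sum_\br\pi_\br\,\PP\Big(\sum_{j=1}^kX_{r_j,\nu_j}>t\Big).
\ee
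It is derived in the next three subsections.

\subsection{Replacing the Wishart matrices}\label{sec:replace}

We first show that, with independent variables $s_j$ as in eq.~\eqref{onevector} that are also independent of $Z$,
\be\label{scalarise}
Q\ \st\ Z^T\Big(\sum_{j=1}^ks_jB_jB_j^T\Big)^{-1}Z\,.
\ee
This is the counterpart of eq.~\eqref{ACK}. We replace one matrix at a time. At step $j$ we condition on $Z=z$ and on
\[
D=\sum_{i<j}s_iB_iB_i^T+\sum_{i>j}B_iW_iB_i^T\geq0\,.
\]
Almost surely $D+B_jB_j^T>0$. For every $p\times p$ matrix $V>0$, the formula for the solution of least norm of a linear system gives
\be\label{variational}
F(V)\equiv z^T(D+B_jVB_j^T)^{-1}z=\min\big\{|y|^2+x^TV^{-1}x\ :\ D^{1/2}y+B_jx=z\big\}.
\ee
Fix $t$, and let $s>0$ be any number with $F(s\eins)\leq t$. Let $(x,y)$ be the minimiser for $V=s\eins$. It does not depend on $W_j$, and it satisfies the constraint for every $V$. Hence $F(W_j)\leq|y|^2+x^TW_j^{-1}x$, and eq.~\eqref{onevector} yields
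\be
\PP\big(F(W_j)\leq t\big)\geq\PP\big(|y|^2+|x|^2/s_j\leq t\big)\geq\PP(s_j\geq s)\,.
\ee
Since $F(s\eins)$ is non-increasing in $s$, the admissible $s$ form a half-line or the empty set. Since $s_j$ has no atoms, the supremum over these $s$ gives $\PP(F(W_j)\leq t)\geq\PP(F(s_j\eins)\leq t)$, which is trivial in the empty case. Averaging over $D$ and $z$, for $j=1,\ldots,k$ in turn, proves eq.~\eqref{scalarise}.

\subsection{Concavity in directions of rank one}\label{sec:concave}

For $t>0$ and a positive definite matrix $M$ of any size, let
\be\label{hdef}
h(M)\equiv\PP(g^TM^{-1}g\leq t)\,,
\ee
where $g$ is a standard normal vector. This function depends only on the eigenvalues of $M$. It is not concave in general, since it is asymptotically proportional to $\det[M]^{1/2}$ as $t\to0$. However, for every vector $u\neq0$,
\be\label{concave}
\frac{d^2}{d\lambda^2}\,h(M+\lambda uu^T)<0\qquad\mbox{for }\lambda\geq0\,.
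\ee
Concavity properties of such distribution functions also underlie~\cite{MB,EO,QZ}. We prove the one that we need directly.

Put $\kappa=u^TM^{-1}u$ and $v=M^{-1}u/\sqrt\kappa$. Then
\be
(M+\lambda uu^T)^{-1}=(M^{-1}-vv^T)+\frac{vv^T}{1+\lambda\kappa}\,,
\ee
and $M^{-1}-vv^T\geq0$ by the Cauchy--Schwarz inequality. Therefore $h(M+\lambda uu^T)=\PP(|x+\theta v|^2\leq t)$, where $x=(M^{-1}-vv^T)^{1/2}g$, and $\theta$ is an independent centred normal variable of variance $1/(1+\lambda\kappa)$.

As a function of a fixed value of $\theta$, the probability $\PP(|x+\theta v|^2\leq t)$ is even, tends to zero at infinity, and is log-concave by Pr\'ekopa's theorem. It thus equals $\mu([|\theta|,\infty))$ almost everywhere, for a finite non-zero measure $\mu$ on $(0,\infty)$ that does not depend on $\lambda$. Consequently
\be
h(M+\lambda uu^T)=\int\mu(dc)\ \PP\big(\chi_1^2\leq c^2(1+\lambda\kappa)\big)\,.
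\ee
The density of $\chi_1^2$ has a negative derivative, and eq.~\eqref{concave} follows.

\subsection{The determinantal weights}\label{sec:det}

Let $a_1,\ldots,a_m\in\RR^N$ satisfy $\sum_ia_ia_i^T=\eins$, let $v_1,\ldots,v_m>0$, and let $M$ be a positive definite matrix, possibly of size zero. We claim that
\be\label{dpp}
h\Big(M\oplus\sum_{i=1}^mv_ia_ia_i^T\Big)\geq\sum_{|I|=N}\det[a_I]^2\ h\big(M\oplus\diag(v_i)_{i\in I}\big)\,,
\ee
where $a_I$ is the square matrix with columns $a_i$, $i\in I$. The weights form a determinantal probability measure. The induction below follows the usual conditioning of such a measure on one element~\cite{Lyons}, which was applied to characteristic polynomials in~\cite{AOG}.

We use induction on $m$, for all $N$ and $M$ at once. The case $N=0$ is trivial. Relabel such that $v_m$ is the smallest of the $v_i$. Then
\be
\sum_{i=1}^mv_ia_ia_i^T=v_m\eins+K,\qquad K=\sum_{i<m}(v_i-v_m)a_ia_i^T\geq0\,.
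\ee
Put $\lambda=|a_m|^2\in[0,1]$. If $\lambda=0$ we omit $a_m$. If $\lambda=1$ all other $a_i$ are orthogonal to $a_m$, and we absorb $v_m$ into $M$. In both cases the induction hypothesis applies.

For $0<\lambda<1$ let $u=a_m/|a_m|$, $\Pi=\eins-uu^T$ and $E_\theta=\Pi+\theta uu^T$. By eq.~\eqref{concave} the function
\be
f(\theta)=h\big(M\oplus(v_m\eins+K^{1/2}E_\theta K^{1/2})\big)=h\big(M\oplus(v_m\eins+E_\theta^{1/2}KE_\theta^{1/2})\big)
\ee
is concave for $\theta\geq0$. The two expressions agree because the matrices have the same eigenvalues. The left-hand side of eq.~\eqref{dpp} is $f(1)$, and
\be\label{jensen}
f(1)\geq\lambda f(0)+(1-\lambda)f\big(1/(1-\lambda)\big)\,.
\ee

At $\theta=0$ consider the vectors $a_i'=\Pi a_i$, $i<m$. Their outer products add up to the identity on $u^\perp$, so that $v_m\eins+\Pi K\Pi=v_m\oplus\sum_{i<m}v_ia_i'a_i'^T$. For $m\in I$ we have $\det[a_I]^2=\lambda\det[a'_{I\setminus\{m\}}]^2$, with the last determinant taken in $u^\perp$.

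At $\theta=1/(1-\lambda)$ we have $E_\theta=(\eins-a_ma_m^T)^{-1}$. The outer products of $a_i''=E_\theta^{1/2}a_i$, $i<m$, add up to the identity on $\RR^N$, so that $v_m\eins+E_\theta^{1/2}KE_\theta^{1/2}=\sum_{i<m}v_ia_i''a_i''^T$. For $m\notin I$ we have $\det[a_I]^2=(1-\lambda)\det[a''_I]^2$.

By the induction hypothesis, the two terms in eq.~\eqref{jensen} thus dominate the parts of the sum in eq.~\eqref{dpp} with $m\in I$ and with $m\notin I$. This proves the claim.

We now apply eq.~\eqref{dpp}, with $M$ of size zero, to the right-hand side of eq.~\eqref{scalarise} at fixed $s_1,\ldots,s_k$. The vector $\Omega^{-1/2}Z$ is standard normal. The $a_i$ are the $kp$ columns of the matrices $\Omega^{-1/2}B_j$, and $v_i=s_j$ for the columns of the $j$th matrix. After averaging over the $s_j$, a set $I$ with $r_j$ columns from the $j$th matrix contributes $\PP(\sum_jX_{r_j,\nu_j}\leq t)$. By the Cauchy--Binet formula the weights of all such sets add up to $\pi_\br$. In particular $\pi_\br\geq0$ and $\sum_\br\pi_\br=1$. Passing to complements gives eq.~\eqref{mixture}, our first main result.

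Only linearly independent sets of columns contribute. Hence $\pi_\br>0$ requires
\be\label{admissible}
0\leq r_j\leq p,\qquad\sum_{j=1}^kr_j=pq,\qquad\sum_{j\leq i}r_j\leq p\,\rank(c_1,\ldots,c_i)\quad\mbox{for all }i\,.
\ee
We call such $\br$ admissible.

Two special cases serve as a check. For $p=q=1$ and $k=2$, eq.~\eqref{mixture} bounds the tail of $Q$ by a convex combination of the two Student tails, and we recover Hsu's upper bound. For $q=k$ only $\br=(p,\ldots,p)$ is admissible, and eq.~\eqref{mixture} is an equality.

\section{Solution in the Upper Tail}\label{sec:tail}

By eq.~\eqref{mixture} it suffices to compare $\sum_jX_{r_j,\nu_j}$ with $Q_*$ for each admissible $\br$. When all $\nu_j$ are equal these variables have the same mean. Their tails must therefore cross, unless the distributions coincide, and our task is to locate the last crossing.

\subsection{Two elementary moves}\label{sec:moves}

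Starting from the list of pairs $(r_j,\nu_j)$ we allow two moves.
\begin{itemize}
\item[(L)] Lower the second entry of one pair, to a value not below $\nu_1$.
\item[(T)] Replace two pairs $(r,\nu)$ and $(r',\nu)$ with $1\leq r'\leq r\leq p-1$ by $(r+1,\nu)$ and $(r'-1,\nu)$.
\end{itemize}
For admissible $\br$ these moves lead to the list of $Q_*$, which consists of the pairs $(p,\nu_j)$, $j\in J$, and of pairs with first entry zero.

To see this we run through $l=q,q-1,\ldots,1$ and freeze one pair $(p,\nu_{j_l})$ at each stage. At stage $l$ we call a pair active if its index is at least $j_l$ and it is not frozen. The pairs of index below $j_l$ are still untouched. By eq.~\eqref{admissible} their first entries add up to at most $p(l-1)$. The frozen pairs carry $p(q-l)$, so the active pairs carry at least $p$.

We lower the second entries of all active pairs to $\nu_{j_l}$ and select an active pair with maximal first entry. As long as this entry is below $p$, another active pair has a positive first entry, and we apply (T). When it reaches $p$ we freeze the pair. After stage $l=1$ the frozen pairs carry the whole total $pq$, as required.

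The effect of (L) is simple. In appendix~\ref{app:df} we show that
\be\label{df}
T^2_{r,\nu'}\st T^2_{r,\nu}\quad\mbox{and}\quad X_{r,\nu'}\st X_{r,\nu}\qquad\mbox{for }p\leq\nu\leq\nu'.
\ee
For $\nu>p+1$ we have $\langle X_{r,\nu}\rangle=r\nu/(\nu-p-1)$. So (L) does not decrease the mean and (T) preserves it. Every intermediate sum therefore has mean at most $\langle Q_*\rangle$.

\subsection{The effect of a transfer}\label{sec:transfer}

Let $G_b$ denote a Gamma variable of shape $b$ and unit scale. For a move (T) put
\be
a=\frac{\nu-p+1}{2}\,,\qquad b=\frac{r+r'}{2}\,,
\ee
and let $R$ be the sum of the terms not involved in the move. With two independent copies $\eta_1,\eta_2$ of $1/G_a$ and with $\bar w=1-w$, define
\be\label{Yw}
Y_w\equiv\nu\,G_b\,(w\eta_1+\bar w\eta_2)+R\,,\qquad0\leq w\leq1\,.
\ee
Before the move the total is distributed as $Y_w$, with an independent Beta variable $w$ of parameters $(r/2,r'/2)$. After the move the parameters are $((r+1)/2,(r'-1)/2)$, which means $w=1$ if $r'=1$.

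The distribution of $Y_w$ is invariant under $w\to\bar w$, so only $\max(w,\bar w)$ matters. Before the move its density on $(1/2,1)$ is proportional to
\be
(w\bar w)^{b/2-1}\cosh\Big[\frac{r-r'}{4}\ln\frac{w}{\bar w}\Big].
\ee
The move raises $r-r'\geq0$ by two. Since $\cosh(\beta'x)/\cosh(\beta x)$ increases in $x>0$ for $\beta'>\beta\geq0$, it makes $\max(w,\bar w)$ stochastically larger. For $r'=1$ this is obvious. We are thus left with the dependence of $Y_w$ on a fixed $w\in[1/2,1]$.

For convex $\phi$ the function $w\mapsto\langle\phi(Y_w)\rangle$ is convex and symmetric about $1/2$, hence non-decreasing on $[1/2,1]$. Together with eqs.~\eqref{mixture} and~\eqref{df} this proves statement (D).

For tail probabilities we assume $\nu_1\geq p+6$, so that $a>3$. Following a strategy known for weighted sums of Gamma variables~\cite{BDHP,SB}, we express the derivative in $w$ through the slope of another density. The transform $\varphi(u)=\langle\e^{-u\eta_1}\rangle$ satisfies
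\be
u\varphi''(u)=\varphi(u)+(a-1)\varphi'(u)\,,
\ee
as follows by integrating the derivative of $\eta^{1-a}\e^{-1/\eta-u\eta}$ over $\eta>0$. Hence the bounded function $\mathcal{K}(u)=\varphi'(wu)\varphi(\bar wu)-\varphi(wu)\varphi'(\bar wu)$ obeys
\be
\frac{d}{du}\big[u^{1-a}\mathcal{K}(u)\big]=-(2w-1)\,u^{1-a}\varphi'(wu)\varphi'(\bar wu)\,.
\ee
We integrate this from $u$ to infinity, writing the integration variable as $u(1+\zeta)$, and obtain
\be\label{wronski}
\frac{\partial}{\partial w}\big[\varphi(wu)\varphi(\bar wu)\big]=u\,\mathcal{K}(u)=(2w-1)u^2\int_0^\infty\frac{d\zeta}{(1+\zeta)^{a-1}}\,\varphi'\big(wu(1+\zeta)\big)\varphi'\big(\bar wu(1+\zeta)\big)\,.
\ee
Here $-(a-1)\varphi'$ is the Laplace transform of $1/G_{a-1}$. Next we set $u=s\nu G_b$, average over $G_b$, and multiply by $\langle\e^{-sR}\rangle$. The factor $G_b^2$ raises the shape $b$ by two, and we arrive at
\be\label{laplace}
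\frac{\partial}{\partial w}\big\langle\e^{-sY_w}\big\rangle=c\,(2w-1)\,s^2\big\langle\e^{-sU_w}\big\rangle\,,\qquad c=\frac{\nu^2b(b+1)}{(a-1)^2(a-2)}\,.
\ee
The new variable is
\be\label{Uw}
U_w\equiv\nu\,G_{b+2}\,(1+\zeta)\,(w\tilde\eta_1+\bar w\tilde\eta_2)+R\,,
\ee
where $\tilde\eta_1,\tilde\eta_2$ are copies of $1/G_{a-1}$, the variable $\zeta>0$ has density $(a-2)(1+\zeta)^{1-a}$, and all variables are independent. Its mean does not depend on $w$,
\be\label{meanU}
\langle U_w\rangle=\frac{\nu(b+2)}{a-3}+\langle R\rangle=\frac{\nu(r+r'+4)}{\nu-p-5}+\langle R\rangle\,.
\ee

The Laplace transform of $t\mapsto\PP(Y_w>t)$ is $(1-\langle\e^{-sY_w}\rangle)/s$. By uniqueness of Laplace transforms, eq.~\eqref{laplace} therefore implies
\be\label{weak}
\int_0^\infty dt\,f(t)\big[\PP(Y_{w_1}>t)-\PP(Y_{w_0}>t)\big]=c\int_{w_0}^{w_1}dw\,(2w-1)\,\langle f'(U_w)\rangle
\ee
for $1/2\leq w_0<w_1\leq1$ and every smooth $f$ of compact support in $(0,\infty)$. In appendix~\ref{app:mode} we prove that the density of $U_w$ does not increase beyond $\langle U_w\rangle-2$. More precisely,
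\be\label{mode}
\langle f'(U_w)\rangle\geq0\qquad\mbox{if such an $f$ is non-negative and supported in }(\langle U_w\rangle-2,\infty)\,.
\ee
The tails in eq.~\eqref{weak} are continuous in $t$. Hence $\PP(Y_w>t)$ is non-decreasing in $w\in[1/2,1]$ for every $t\geq\langle U_w\rangle-2$, and for these $t$ the move (T) does not decrease the tail.

\subsection{The threshold}

By subsection~\ref{sec:moves} we have $\langle R\rangle\leq\langle Q_*\rangle-(r+r')\nu/(\nu-p-1)$. Inserting this into eq.~\eqref{meanU} gives
\be
\langle U_w\rangle-2\leq\langle Q_*\rangle+\frac{4\nu}{\nu-p-5}\Big(1+\frac{r+r'}{\nu-p-1}\Big)-2\leq t_0\,,
\ee
where the last step uses $r+r'\leq2p-2$ and $\nu\geq\nu_1$. For $t\geq t_0$ no move decreases the tail. Every probability on the right-hand side of eq.~\eqref{mixture} with $\pi_\br>0$ is thus at most $\PP(Q_*>t)$. This proves statement (A), our second main result.

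In practice one computes the upper $\alpha$-quantile of $Q_*$ and checks that it is at least $t_0$. As an example take the one-way layout of three bivariate samples with at least $22$ observations each. Then $t_0\leq28/3$. Letting $\nu'\to\infty$ in eq.~\eqref{df} shows that
\[
\PP(Q_*>t_0)\geq\PP(\chi_4^2>28/3)=\tfrac{17}{3}\,\e^{-14/3}>0.05\,.
\]
So even this crude estimate covers all levels up to five per cent. The uniform statement (B) is derived in appendix~\ref{app:levels}.

\section{Solution at All Levels}\label{sec:all}

For small $t$ the replacement~\eqref{scalarise} loses too much. It charges a sample $p-1$ degrees of freedom, even when only $r_j<p$ of its directions are used. In this section we recover the difference for large samples, by passing from $X_{r,\nu}$ to the smaller variables $T^2_{r,\nu}$.

We fix $k$ and $p$. For $\nu_1\geq p+6$ the threshold $t_0$ is bounded by a number $t_1=t_1(k,p)$. In view of (A), statement (C) has to be proved only for $t\leq t_1$. It follows from the two inequalities
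\begin{align}
\sum_{j=1}^kT^2_{r_j,\nu_j}&\st Q_*&&\mbox{for all admissible }\br,\label{blocks}\\
\PP(Q>t)&\leq\sum_\br\pi_\br\,\PP\Big(\sum_{j=1}^kT^2_{r_j,\nu_j}>t\Big)&&\mbox{for }t\leq t_1\mbox{ and }\nu_1\geq\nu_0(k,p),\label{mixture2}
\end{align}
which we establish in turn.

\subsection{Sums of Hotelling variables}

We use the moves of subsection~\ref{sec:moves} again. The move (L) is covered by eq.~\eqref{df}. For (T) note that $1/(1+T^2_{r,\nu}/\nu)$ is a Beta variable of parameters $((\nu-r+1)/2,r/2)$. The product rule for Beta variables gives, in distribution,
\be
1+T^2_{r,\nu}/\nu=y_1\cdots y_r\,,\qquad y_l=1+\chi_1^2/\chi^2_{\nu-l+1}\,,
\ee
with independent factors that increase stochastically with $l$.

Let $\xi,\xi'$ be copies of $1+T^2_{r'-1,\nu}/\nu$, let $x$ be a copy of $y_{r'}\cdots y_r$, and let $y$ be a copy of $y_{r'}$, all independent. Up to one and the same increasing affine map, the two terms add up to $x\xi+y\xi'$ before the move, and stochastically to at least $xy\xi+\xi'$ after it. It thus suffices to prove
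\be\label{logmaj}
x\xi+y\xi'\st xy\,\xi+\xi'\qquad\mbox{for fixed }x,y\geq1\,.
\ee
For $r'=1$ this is the inequality $x+y\leq xy+1$.

For $r'>1$ we adapt an argument of Yu~\cite{Yu}. Write $\xi=1+\e^{\theta}$ and $\xi'=1+\e^{\theta'}$. The density of $\theta$ is proportional to $\e^{(r'-1)\theta/2}(1+\e^\theta)^{-(\nu+1)/2}$ and is log-concave. The set of $(u,v,\theta,\theta')$ with $\e^u+\e^{u+\theta}+\e^v+\e^{v+\theta'}\leq t$ is convex. By Pr\'ekopa's theorem $\PP(\e^u\xi+\e^v\xi'\leq t)$ is log-concave in $(u,v)$, and it is symmetric. The point $(\ln x,\ln y)$ lies on the segment from $(\ln xy,0)$ to $(0,\ln xy)$. This proves eq.~\eqref{logmaj}, and with it eq.~\eqref{blocks}.

\subsection{The comparison for bounded critical values}\label{sec:bounded}

Put $A_j=\Omega^{-1/2}B_j$ and $A=(A_1,\ldots,A_k)$, so that $AA^T=\eins$. With $V=W_1\oplus\ldots\oplus W_k$ we have $\PP(Q\leq t)=\langle h(AVA^T)\rangle$. Both $h(AVA^T)$ and the coefficients $\pi_\br$ of $\det[\sum_jz_jA_jA_j^T]$ depend on $A$ only through the projection $P=A^TA$. We let $P$ range over the compact Grassmannian of all orthogonal projections of rank $N$ in $\RR^{kp}$. Its diagonal blocks are $P_j=A_j^TA_j$, and we set
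\be
\delta_j\equiv\Tr(P_j-P_j^2)\geq0\,.
\ee

It is convenient to rescale $h$ to
\be\label{hhat}
\hat h(M)\equiv t^{-N/2}h(M)=\frac{\det[M]^{1/2}}{(2\pi)^{N/2}}\int_{|x|\leq1}dx\ \e^{-t\,x^TMx/2}\,,
\ee
which is smooth in $M$ and in $t\in[0,t_1]$, including $t=0$. Let $V_\br$ be the direct sum of the leading $r_j\times r_j$ blocks of the $W_j$. Then eq.~\eqref{mixture2} says that the function
\be
\Phi(P,V)\equiv\hat h(AVA^T)-\sum_\br\pi_\br\,\hat h(V_\br)
\ee
has a non-negative average over the $W_j$.

We first compute the leading term of this average, in the spirit of James' expansion~\cite{James}. By orthogonal invariance the quadratic Taylor term of $\hat h(\eins+E)$ has the form $\beta_1(\Tr E)^2+\beta_2\Tr E^2$. The number $\beta\equiv-2(\beta_1+\beta_2)$ is minus the second derivative of $\hat h$ in a direction $uu^T$ with $|u|=1$. It is positive for $t>0$ by eq.~\eqref{concave}, and for $t=0$ by eq.~\eqref{hhat}. By continuity $\beta\geq\beta_0>0$ on $[0,t_1]$.

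For $E=A_j(W_j-\eins)A_j^T$, Wick's theorem gives
\be
\nu_j\langle(\Tr E)^2\rangle=2\Tr P_j^2\,,\qquad\nu_j\langle\Tr E^2\rangle=(\Tr P_j)^2+\Tr P_j^2\,.
\ee
For the term $\hat h(V_\br)$ the same formulae hold with $\Tr P_j$ and $\Tr P_j^2$ both replaced by $r_j$. From $\sum_\br\pi_\br z^{r_j}=\det[\eins+(z-1)P_j]$ we read off
\be
\sum_\br\pi_\br\,r_j=\Tr P_j\,,\qquad\sum_\br\pi_\br\,r_j^2=(\Tr P_j)^2+\delta_j\,.
\ee
The term of $\Phi$ that is quadratic in $W_j-\eins$ therefore has the average
\be\label{leading}
\frac{-2\beta_1\delta_j-2\beta_2\delta_j}{\nu_j}=\frac{\beta\,\delta_j}{\nu_j}\,.
\ee

An ordinary error estimate would not suffice here, since the $\delta_j$ can be arbitrarily small and the $\nu_j$ can be of different orders. In appendix~\ref{app:remainder} we show that the remainder carries the same factors as the leading term,
\be\label{remainder}
\Big|\langle\Phi(P,V)\rangle-\beta\sum_{j=1}^k\frac{\delta_j}{\nu_j}\Big|\leq\frac{C}{\sqrt{\nu_1}}\sum_{j=1}^k\frac{\delta_j}{\nu_j}\,.
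\ee
This holds for all $P$, all $t\leq t_1$ and all $\nu_1\geq C$, where $C$ depends only on $k$ and $p$. Hence $\langle\Phi\rangle\geq0$ as soon as also $\nu_1\geq(C/\beta_0)^2$. This proves eq.~\eqref{mixture2} and statement (C), our third main result.

\section{Discussion and Outlook}\label{sec:outlook}

We have found the least favourable null distribution of the Welch--James statistic for any number of samples, any dimension and any set of contrasts. It arises when the covariances of all samples outside the set $J$ shrink to zero. The resulting critical value depends only on $p$ and on $q$ of the sample sizes, and it cannot be lowered. The proof rests on the reduction of a sum of Wishart matrices to one scalar per summand, which parallels the identities of~\cite{ACK} at the level of inequalities for distribution functions.

Two ranges are not settled. We have not proved eq.~\eqref{main} for $p\leq\nu_1\leq p+5$, nor for $t<t_0$ when $\nu_1<\nu_0(k,p)$. We conjecture that it holds there as well. In these ranges statement (D) remains valid, and the maximum of the probabilities in eq.~\eqref{mixture} over the finitely many admissible $\br$ still gives a test of guaranteed level. The constants $m_0$ and $\nu_0(k,p)$ come from compactness arguments and have not been evaluated, whereas the criterion $t\geq t_0$ is explicit.

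Section~\ref{sec:scalar} did not use the tensor structure of the matrices $B_j$, except in eq.~\eqref{admissible}. The bound~\eqref{mixture} therefore applies to an arbitrary linear hypothesis on $(\mu_1,\ldots,\mu_k)$. It would be interesting to know whether the sharper bound~\eqref{mixture2} holds for all $t$ and all sample sizes. By eq.~\eqref{blocks} this would close the remaining cases.

\appendix

\section{Monotonicity in the Degrees of Freedom}\label{app:df}

Here we prove eq.~\eqref{df}. For $r\geq1$ the density of $T^2_{r,\nu}$ is
\be
\rho_\nu(t)=\frac{C_\nu}{\Gamma(r/2)}\,t^{r/2-1}\Big(1+\frac t\nu\Big)^{-(\nu+1)/2},\qquad C_\nu=\frac{\Gamma((\nu+1)/2)}{\nu^{r/2}\,\Gamma((\nu-r+1)/2)}\,.
\ee
The digamma function $\psi$ is concave, so $\psi(x+\frac12)-\psi(x)\geq\frac12[\psi(x+1)-\psi(x)]=1/(2x)$. This is at least $1/\nu$ for $x\leq\nu/2$. Adding $r$ such inequalities gives
\be
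\frac{d}{d\nu}\ln C_\nu=\frac12\Big[\psi\Big(\frac{\nu+1}2\Big)-\psi\Big(\frac{\nu-r+1}2\Big)-\frac r\nu\Big]\geq0\,.
\ee
For $\nu<\nu'$ the ratio $\rho_{\nu'}/\rho_\nu$ thus starts at a value of at least one. Moreover,
\be
\frac{d}{dt}\ln\frac{\rho_{\nu'}(t)}{\rho_\nu(t)}=\frac{(\nu'-\nu)(1-t)}{2(\nu+t)(\nu'+t)}\,,
\ee
so the ratio first increases and then decreases. Hence $\rho_{\nu'}-\rho_\nu$ changes sign once, from positive to negative. This gives $T^2_{r,\nu'}\st T^2_{r,\nu}$.

For $0<r<p$ the variable $X_{r,\nu}$ is distributed as the product of $T^2_{p,\nu}$ and an independent Beta variable of parameters $(r/2,(p-r)/2)$. The second half of eq.~\eqref{df} follows.

\section{Location of the Last Mode}\label{app:mode}

We prove eq.~\eqref{mode} for $0<w<1$ by integration by parts with Stein kernels~\cite{Stein}. Each non-zero term of $R$ has the form $\nu'G_{b'}\eta$, where $\eta$ is a copy of $1/G_{a'}$ and $a'=(\nu'-p+1)/2>3$. Thus $U=U_w$ is a polynomial with non-negative coefficients in independent positive variables $x_1,\ldots,x_n$. It is affine in each of them, and each monomial contains exactly one Gamma variable. We list the Gamma variables first.

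The density $\rho_i$ of $x_i$ satisfies
\be\label{stein}
(\tau_i\rho_i)'(x)=(\langle x_i\rangle-x)\rho_i(x)\,,\qquad\lim_{x\to0}\tau_i(x)\rho_i(x)=0\,.
\ee
Here $\tau_i(x)=x$ for a Gamma variable, $\tau_i(x)=x^2/(d-1)$ for a copy of $1/G_d$, and $\tau_i(x)=x(1+x)/(a-3)$ for $\zeta$. All three are polynomials with non-negative coefficients.

Let $U_i$ be the average of $\partial U/\partial x_i$ over $x_{i+1},\ldots,x_n$. It is a polynomial in $x_1,\ldots,x_{i-1}$ with non-negative coefficients. Averaging over one variable after the other gives the first of the formulae
\be\label{Dop}
U-\langle U\rangle=\sum_{i=1}^n(x_i-\langle x_i\rangle)\,U_i\,,\qquad\mathcal{D}\equiv\sum_{i=1}^nU_i\,\tau_i(x_i)\frac{\partial}{\partial x_i}\,,
\ee
and the second defines a differential operator. For a Gamma variable $U_i$ is a constant, equal to $\nu'/(a'-1)$ or to $\nu/(a-3)$. In both cases it exceeds $2$.

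Consider the polynomials $F$ with non-negative coefficients in which every monomial contains a Gamma variable. The operator $\mathcal{D}$ preserves this class. Keeping only its terms that belong to the Gamma variables shows that $\mathcal{D}F\geq2F$ on the class. In particular,
\be\label{taubound}
\tau\equiv\mathcal{D}U\geq2U\,,\qquad\mathcal{D}\tau\geq2\tau\,.
\ee

Now put $F=f(U)/\tau$, with $f$ as in eq.~\eqref{mode}. This function is bounded by eq.~\eqref{taubound}, and it vanishes for large $x_i$ when the other variables are fixed. By eq.~\eqref{stein} we can integrate by parts in $x_i$ without boundary terms, and we get
\be
\big\langle(x_i-\langle x_i\rangle)U_iF\big\rangle=\Big\langle f'(U)\frac{U_i\tau_i\,\partial_iU}{\tau}\Big\rangle-\Big\langle f(U)\frac{U_i\tau_i\,\partial_i\tau}{\tau^2}\Big\rangle .
\ee
The average over the other variables is legitimate, because the left-hand integrand is integrable, the first on the right is bounded, and the second is non-negative. Summing over $i$ yields
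\be
\langle f'(U)\rangle=\Big\langle\frac{f(U)}{\tau}\Big(U-\langle U\rangle+\frac{\mathcal{D}\tau}{\tau}\Big)\Big\rangle\geq\Big\langle\frac{f(U)}{\tau}\big(U-\langle U\rangle+2\big)\Big\rangle\geq0\,,
\ee
which is eq.~\eqref{mode}.

\section{The Range of Levels}\label{app:levels}

To prove statement (B) it suffices to show that $\liminf\PP(Q_*>t_0)>1/8$ along every sequence of designs with $N\geq2$ and $m\equiv\nu_1-p\to\infty$. Passing to subsequences, we may assume that each of $p$ and $q$ is either constant or tends to infinity.

Suppose first that both are constant. Then $Q_*$ converges in distribution to $\chi^2_N$ and $t_0\to N+2$. The limit is $u_{N/2}$, where $u_b\equiv\PP(G_b>b+1)$. Let $\gamma_b$ be the density of $G_b$. From $\PP(G_{b+1}>x)=\PP(G_b>x)+\gamma_{b+1}(x)$ we find
\be
u_{b+1}-u_b=\gamma_{b+1}(b+1)-\int_{b+1}^{b+2}dx\,\gamma_{b+1}(x)\geq0\,,
\ee
since $\gamma_{b+1}$ decreases beyond $b$. The two initial values are $u_1=\e^{-2}>1/8$ and $u_{3/2}\geq\gamma_{3/2}(5/2)=\sqrt{10/\pi}\,\e^{-5/2}>\e^{-2}$. Hence the limit is at least $\e^{-2}$.

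Suppose now that $N\to\infty$, and let $\sigma^2$ be the variance of $Q_*$. The summands are multiples of $F$-variables with $p$ and $\nu_j-p+1>m$ degrees of freedom. Their standardised fourth moments are $3+O(1/p+1/m)$, and their variances are
\be\label{variance}
\frac{2p\,\nu_j^2(\nu_j-1)}{(\nu_j-p-1)^2(\nu_j-p-3)}\geq2p\,.
\ee
The variable $(Q_*-\langle Q_*\rangle)/\sigma$ is asymptotically standard normal. For $q\to\infty$ this is Lyapunov's theorem. For constant $q$ it holds for each summand, since both its degrees of freedom diverge.

It remains to see that $\Delta/\sigma\to0$. For constant $p$ we have $\Delta\to2$ and $\sigma^2\geq2N$. For $p\to\infty$ we use $\Delta=O(\nu_1^2/m^2)$ and the term $j=1$ of eq.~\eqref{variance}, which give $\Delta^2/\sigma^2=O(\nu_1/(pm))=O(1/p+1/m)$. Thus $\PP(Q_*>t_0)\to1/2$.

The second sentence of (B) follows from (A) and from the lower bound in section~\ref{sec:problem}, because $\PP(Q_*>t)$ is continuous and strictly decreasing in $t>0$.

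\section{Estimate of the Remainder}\label{app:remainder}

We prove eq.~\eqref{remainder}. All constants depend only on $k$ and $p$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Let $\mathsf{E}_j$ denote the average over $W_j$, and let $\mathsf{I}_j$ denote evaluation at $W_j=\eins$. Then
\be\label{decomp}
\langle\Phi\rangle=\sum_{S\subseteq\{1,\ldots,k\}}\Phi_S(P)\,,\qquad\Phi_S\equiv\prod_{j\in S}(\mathsf{E}_j-\mathsf{I}_j)\prod_{j\notin S}\mathsf{I}_j\,\Phi\,,
\ee
and $\Phi_\emptyset=0$. We bound each term in the $C^2$ norm on the Grassmannian, and then use a symmetry to extract the factors $\delta_j$.

\subsection{Size of the terms}

Locally $A$ can be chosen as a smooth function of $P$. By eq.~\eqref{hhat}, each derivative of $\Phi$ in $P$ and $V$ is then bounded by a polynomial in $\|V\|+\|V^{-1}\|$, uniformly for $t\leq t_1$.

For fixed $l$ we have $\langle\|W_j-\eins\|^l\rangle=O(\nu_j^{-l/2})$. The moments $\langle\|W_j^{-1}\|^l\rangle$ stay bounded for large $\nu_j$, by $\|W_j^{-1}\|\leq\Tr W_j^{-1}$ and eq.~\eqref{onevector}. On the segment from $\eins$ to $W_j$ the operator norms of the matrix and of its inverse are at most $1+\|W_j\|$ and $1+\|W_j^{-1}\|$.

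We apply Taylor's formula with a second-order remainder in each $W_j$, $j\in S$. The linear terms drop out because $\langle W_j\rangle=\eins$. For $S=\{j\}$ we go one order further and use eq.~\eqref{leading}. H\"older's inequality gives, for large $\nu_1$,
\be\label{C2}
\|\Phi_S\|_{C^2}\leq C\prod_{j\in S}\nu_j^{-1}\,,\qquad\big\|\Phi_{\{j\}}-\beta\delta_j/\nu_j\big\|_{C^2}\leq C\nu_j^{-3/2}\,.
\ee

\subsection{Vanishing to second order}

Let $O_j$ be the reflection that acts as $-\eins$ on the $j$th block of $\RR^{kp}$ and as $\eins$ on the others. From $P^2=P$ we get $\|P-O_jPO_j\|^2=8\delta_j$. Let $\mathcal{G}_S$ be the set of projections in the Grassmannian that commute with all $O_j$, $j\in S$. It contains the coordinate projections, so it is not empty. We need three facts.

First, $\Phi_S$ vanishes on $\mathcal{G}_S$. For $P\in\mathcal{G}_S$ the range of $P$ splits into subspaces of some dimensions $d_j$ inside the blocks $j\in S$, and a subspace of the sum of the other blocks. So $\pi_\br=0$ unless $r_j=d_j$ for all $j\in S$. Let $S'\subseteq S$, average over the $W_j$ with $j\in S'$, and set all others equal to $\eins$. By orthogonal invariance of the $W_j$, both terms of $\Phi$ become
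\[
t^{-N/2}\,\PP\Big(\sum_{j\in S'}T^2_{d_j,\nu_j}+\chi^2_{N-\sum_{j\in S'}d_j}\leq t\Big),
\]
and they cancel. The function $\Phi_S$ is an alternating sum of these differences over $S'$.

Second, let $F$ be a smooth function that vanishes on $\mathcal{G}_S$ and is invariant under the isometries $P\mapsto O_jPO_j$, $j\in S$. At a point of $\mathcal{G}_S$ its gradient is fixed by these isometries. The geodesic in the direction of the gradient therefore stays in $\mathcal{G}_S$, where $F=0$, and so the gradient vanishes. Taylor's formula gives
\be\label{second}
|F(P)|\leq C\,\|F\|_{C^2}\,{\rm dist}(P,\mathcal{G}_S)^2\,.
\ee

Third,
\be\label{dist}
{\rm dist}(P,\mathcal{G}_S)^2\leq C\sum_{j\in S}\delta_j\,.
\ee
Indeed, let $\bar P$ be the average of the conjugates of $P$ under the group generated by the $O_j$, $j\in S$. Then $\|P-\bar P\|\leq\sum_{j\in S}\sqrt{8\delta_j}$. If this sum is at least $1/2$, eq.~\eqref{dist} holds because the Grassmannian is bounded. Otherwise $\bar P$ has exactly $N$ eigenvalues above $1/2$. The corresponding spectral projection lies in $\mathcal{G}_S$. It is the projection closest to $\bar P$, so its distance from $P$ is at most $2\|P-\bar P\|$.

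Since $O_j$ commutes with $V$ and does not change the $\pi_\br$ or the $\delta_i$, eq.~\eqref{second} applies to both functions in eq.~\eqref{C2}. Together with eq.~\eqref{dist} we obtain
\be
\Big|\Phi_{\{j\}}-\frac{\beta\delta_j}{\nu_j}\Big|\leq\frac{C}{\sqrt{\nu_1}}\,\frac{\delta_j}{\nu_j}\,,\qquad|\Phi_S|\leq\frac{C}{\nu_1}\sum_{j\in S}\frac{\delta_j}{\nu_j}\quad\mbox{for }|S|\geq2\,.
\ee
Summing over $S$ in eq.~\eqref{decomp} gives eq.~\eqref{remainder}.

\end{document}
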